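\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Ordinal Embeddings of General Metrics into the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of mapping an $n$-point metric space into the real line with minimum ordinal relaxation.
A mapping has relaxation at most $\alpha$ if it preserves the order of any two distances whose ratio exceeds $\alpha$.
A constant-factor approximation is known for the metrics of unweighted graphs.
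For general metrics, we give a polynomial-time algorithm that achieves relaxation $4\cdot \OPT^7$.
It achieves $\OPT^{11}$ even without the triangle inequality, which yields a constant-factor approximation for one-dimensional non-metric scaling in the maximum norm.
We also show that a power of $\OPT$ is unavoidable: on metrics, it is NP-hard to achieve relaxation $O(\OPT^{2-\eps})$, and NP-hard to approximate $\OPT$ within a factor of $n^{1/4-\eps}$.
\end{abstract}

\section{Introduction}
In many data sets the dissimilarities between objects carry meaning mainly through their relative order.
A nearest-neighbor query or a ranking, for instance, has the same answer after any increasing transformation of the distances.
This observation underlies non-metric multidimensional scaling, which goes back to Shepard \cite{shepard} and Kruskal \cite{kruskal}, and which looks for a low-dimensional point set whose distances are ordered like the given ones.
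Since the order can rarely be reproduced exactly, Alon, B\u{a}doiu, Demaine, Farach-Colton, Hajiaghayi and Sidiropoulos \cite{alon} introduced the \emph{relaxation} of an embedding, an ordinal counterpart of distortion.

We study this objective when the target is the real line.
The input is a set $X$ of $n\geq 2$ points and a \emph{dissimilarity} $D$, which assigns a positive rational number $D(p)=D(x,y)$ to each pair $p=\{x,y\}$ of distinct points.
We put $D(x,x)=0$, and we call $D$ a \emph{metric} if it obeys the triangle inequality.
For $f:X\to\R$ and $p=\{x,y\}$, let $|p|_f=|f(x)-f(y)|$.
The relaxation $\rel(f)$ is the least $\alpha\geq 1$ such that all pairs $p,q$ satisfy
\begin{align}
D(p)>\alpha\, D(q) \quad\Longrightarrow\quad |p|_f>|q|_f. \label{eq:def}
\end{align}
Equivalently,
\begin{align}
\rel(f)=\max\left\{ D(p)/D(q) \,:\, |p|_f\leq |q|_f \right\}. \label{eq:rel}
\end{align}
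We write $\OPT$ for the minimum of $\rel(f)$ over all $f:X\to\R$.
The inequalities required by \eqref{eq:def} are strict, so they survive a small perturbation of $f$.
In particular, some injective mapping attains $\OPT$.

B\u{a}doiu, Demaine, Hajiaghayi, Sidiropoulos and Zadimoghaddam \cite{badoiu} approximate $\OPT$ within a constant factor when $D$ is the shortest-path metric of an \emph{unweighted} graph.
To the best of our knowledge, the case of general metrics has been open since these two works.
No algorithm was known to achieve relaxation bounded by any function of $\OPT$, and a constant-factor approximation had not been ruled out.

\subsection{Our contribution}
We answer both questions.
Unless $\mathrm{P}=\mathrm{NP}$, the best relaxation that can be guaranteed in polynomial time is a constant power of $\OPT$, and the exponent is larger than one.

\begin{theorem}\label{thm:main}
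There is a deterministic polynomial-time algorithm that, given any dissimilarity $D$, outputs a mapping $g:X\to\R$ with $\rel(g)\leq \OPT^{11}$.
If $D$ is a metric, then also $\rel(g)\leq 4\cdot \OPT^{7}$.
\end{theorem}

These bounds depend neither on $n$ nor on the ratio between the largest and the smallest distance.

\begin{theorem}\label{thm:hard}
For every integer $k\geq 7$, it is NP-hard to distinguish metrics with $\OPT\leq 6k$ from metrics with $\OPT\geq k^2$.
Moreover, for any constants $C,\eps>0$, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm achieves relaxation at most $C\cdot \OPT^{2-\eps}$ on all metrics, and none achieves at most $n^{1/4-\eps}\cdot\OPT$.
\end{theorem}

For metrics the optimal exponent therefore lies between $2$ and $7$; we do not determine its exact value.
Theorem \ref{thm:main} also implies an $O(n^{6/7})$-approximation for metrics (Corollary \ref{cor:ratio}).

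After taking logarithms, the two theorems become statements about non-metric scaling in the maximum norm.
In that problem we are given a rational number $d(p)$ for every pair $p$, and we seek $f:X\to\R$ and a non-decreasing function $\psi$ that minimize the \emph{error}
\[
\max_p \left| d(p)-\psi(|p|_f) \right|.
\]

\begin{corollary}\label{cor:scaling}
One-dimensional non-metric scaling in the maximum norm admits a polynomial-time $11$-approximation, and is NP-hard to approximate within any factor smaller than $2$.
\end{corollary}

\paragraph{Overview of the approach.}
The algorithm decides on a left-to-right ordering of the points, and then finds the best mapping with that ordering by linear programming.
To get the ordering, we solve a system of parity equations that forbid a point from lying between two others that are much closer to each other than to it.
The solution is a tournament, which may have cycles, and we sort it by repeated pivoting.
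In the resulting ordering, no pair is much more dissimilar than a pair that encloses it.

The main difficulty is that this ordering can be very different from an optimal one.
Groups of points may be reversed or shuffled at every scale, whereas \eqref{eq:def} compares lengths in distant parts of the line, so even a slight increase of one length may cause a large violation.
We handle this with a \emph{straightening lemma}.
It shows that the gaps between consecutive points of any mapping can be redistributed along any other ordering, so that each new length is at most the old length of some enclosed pair, and at least the old length of some enclosing pair.
Both inequalities hold with no loss at all.

For the lower bound, we construct curves in the plane with the property that any two of them can be laid closely along a common path, while three prescribed ones cannot.
We attach such curves to a common root.
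An embedding of small relaxation must send each curve to the left or to the right of the root, and in this way it $2$-colors a hypergraph.

\subsection{Related work}
\paragraph{Ordinal embeddings.}
Alon et al.~\cite{alon} prove worst-case bounds on relaxation, and give algorithms for ultrametrics and unweighted trees.
The constant-factor approximations of \cite{badoiu} embed unweighted graphs into the line and into trees.
Theorem \ref{thm:hard} shows that the first of these has no extension to weighted graphs unless $\mathrm{P}=\mathrm{NP}$.
Chatziafratis and Indyk \cite{ci} study the worst-case trade-off between relaxation and dimension for comparisons on triples.
Fan et al.~\cite{fan} approximately minimize the \emph{number} of violated triple comparisons in a dense instance on the line.
They also compute an ordering before the positions, using a tournament in the noisy case and a linear program over the gaps in the noiseless case.
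Section \ref{sec:warmup} uses a linear program of the same kind.

\paragraph{Fitting distances by line metrics.}
When $\psi$ is required to be the identity, the problem of Corollary \ref{cor:scaling} has a $2$-approximation due to H{\aa}stad, Ivansson and Lagergren \cite{hil}.
Minimizing the multiplicative distortion of a general metric in the line was studied by B\u{a}doiu, Chuzhoy, Indyk and Sidiropoulos \cite{bcis}, who give an algorithm whose guarantee depends on the spread of the metric, and prove hardness within a polynomial factor.
In both problems the target length of each pair is part of the input, while in ours it is not.

\paragraph{Seriation.}
A dissimilarity is \emph{Robinsonian} if the points can be ordered so that it never increases when passing to an enclosed pair.
Finding a nearest Robinsonian dissimilarity in the maximum norm is NP-hard \cite{cfs}, and Chepoi and Seston \cite{cs} give a $16$-approximation.
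This yields an ordering, but not positions on the line: even an exactly Robinsonian dissimilarity need not be a monotone function of line distances.
Janssen and Zhang \cite{jz} characterize when it is, in the noiseless setting.
The algorithm of \cite{cs} could replace the first three steps of ours, at the price of a larger exponent.
We give a short self-contained procedure instead.
Its parity equations use an observation on triples similar to one in \cite{cs}, and are analogous to the implication classes of transitive orientation \cite{golumbic}.
Sorting a tournament by pivoting is due to Ailon, Charikar and Newman \cite{acn}, who bound an expected sum of errors; we need a worst-case bound on every single error.

\paragraph{Chainable continua.}
The gap between aligning curves in pairs and aligning all of them along one path is known in topology.
It underlies Hoehn's non-chainable continuum of span zero \cite{hoehn}, which is built from trees with nested folds and a slowly drifting parameter.
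Our reduction borrows these two features, though it uses no result from that work.

\subsection{Organization}
Section \ref{sec:warmup} solves the problem exactly when the ordering is prescribed.
The general algorithm is stated in Section \ref{sec:alg} and analyzed in Section \ref{sec:analysis}, with the proof of the straightening lemma deferred to Section \ref{sec:straight}.
Section \ref{sec:hard} contains the lower bound, and Section \ref{sec:cor} derives the corollaries.

\section{Warm up: An exact algorithm for a fixed ordering}\label{sec:warmup}

Let $\prec$ be a linear ordering of $X$.
A mapping $g:X\to \R$ \emph{follows} $\prec$ if $x\prec y$ implies $g(x)<g(y)$.
Let $\Lambda$ be the set of all ratios $D(p)/D(q)$ that are at least $1$.
It has $O(n^4)$ elements, and by \eqref{eq:rel} it contains the relaxation of every mapping.

\begin{theorem}\label{thm:lp}
Given $D$ and $\prec$, a mapping of minimum relaxation among those that follow $\prec$ can be computed in polynomial time.
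\end{theorem}

\begin{proof}
Let $x_1\prec\dots\prec x_n$ be the points.
We use a variable $\gamma_t$ for the distance between the images of $x_t$ and $x_{t+1}$.
For $p=\{x_i,x_j\}$ with $i<j$, let $\ell(p)=\gamma_i+\dots+\gamma_{j-1}$.
For $\lambda\in\Lambda$, consider the system
\begin{align*}
\gamma_t &\geq 1 && \text{for all } 1\leq t<n,\\
\ell(p) &\geq \ell(q)+1 && \text{for all pairs } p,q \text{ with } D(p)>\lambda D(q).
\end{align*}
Any solution defines a mapping that follows $\prec$ and has relaxation at most $\lambda$.
Conversely, the gaps of any such mapping form a solution after being multiplied by a sufficiently large number.
It thus suffices to solve the system for the smallest $\lambda\in\Lambda$ for which it is feasible.
\end{proof}

\section{The algorithm for arbitrary dissimilarities}\label{sec:alg}

By Theorem \ref{thm:lp}, only the ordering remains to be chosen.
We first solve an easier problem in which transitivity is not required.

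\subsection{Consistent tournaments}

For a tournament on $X$, we write $x\to y$ if it has an arc from $x$ to $y$.
We write $x\Rightarrow y$ if $x\to y$ or $x=y$.

\begin{definition}[Consistency]
Let $\alpha\geq 1$.
A tournament on $X$ is \emph{$\alpha$-consistent} if, whenever $x\Rightarrow y\Rightarrow z$, we have
\begin{align}
\max\{D(x,y),D(y,z)\}\leq \alpha\, D(x,z). \label{eq:consistent}
\end{align}
\end{definition}

Inequality \eqref{eq:consistent} is automatic unless $x,y,z$ are distinct; note that $x\Rightarrow y\Rightarrow x$ forces $x=y$.

\begin{lemma}\label{lem:tournament}
An $\OPT$-consistent tournament exists.
Given $\alpha\geq 1$, one can in polynomial time find an $\alpha$-consistent tournament or determine that there is none.
\end{lemma}

\begin{proof}
Take an injective optimal mapping $f$, and let $x\to y$ when $f(x)<f(y)$.
If $x\to y\to z$, then $\{x,y\}$ and $\{y,z\}$ are shorter than $\{x,z\}$ under $f$.
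By \eqref{eq:rel}, this gives \eqref{eq:consistent} with $\alpha=\OPT$.

For the second assertion, describe a tournament by variables $t_{xy}\in\mathbb{F}_2$ with $t_{xy}+t_{yx}=1$, where $t_{xy}=1$ stands for $x\to y$.
The tournament is $\alpha$-consistent exactly when, for all distinct $x,y,z$ that violate \eqref{eq:consistent}, neither $x\to y\to z$ nor $z\to y\to x$ holds.
This condition is the equation $t_{xy}=t_{zy}$.
So we only have to solve a linear system over $\mathbb{F}_2$.
\end{proof}

\subsection{The algorithm}

\begin{description}
\item{\textbf{Step 1: Estimating the relaxation.}}
Find the smallest $\alpha\in\Lambda$ for which an $\alpha$-consistent tournament exists, using Lemma \ref{lem:tournament}.

\item{\textbf{Step 2: Orientation.}}
Compute an $\alpha$-consistent tournament on $X$.

\item{\textbf{Step 3: Pivoting.}}
Compute an ordering $\prec$ by the following recursion, started at $S=X$.
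If $S$ is not empty, choose an arbitrary \emph{pivot} $a\in S$.
List $\{x\in S: x\to a\}$ recursively, then $a$, and then $\{x\in S: a\to x\}$ recursively.

\item{\textbf{Step 4: Placement.}}
Output a mapping of minimum relaxation among those that follow $\prec$, using Theorem \ref{thm:lp}.
\end{description}

Every step takes polynomial time.

\section{Analysis of the algorithm}\label{sec:analysis}

Throughout this section, $\alpha$, the tournament, and $\prec$ are the ones computed by the algorithm.
Since $\OPT\in\Lambda$, Lemma \ref{lem:tournament} gives $\alpha\leq\OPT$.
For $x\preceq y$, let $[x,y]=\{u: x\preceq u\preceq y\}$, and $[x,y)=[x,y]\setminus\{y\}$.

We use two basic facts.
First, applying \eqref{eq:consistent} to the three rotations of a directed triangle shows the following.
\begin{itemize}
\item[(F1)] If $x\to y\to z\to x$, then each of $D(x,y)$, $D(y,z)$, $D(z,x)$ is at most $\alpha$ times each of the others.
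\end{itemize}
Second, every point eventually becomes a pivot, and an interval $[x,y]$ stays within a single recursive call until one of its own points is chosen.
We denote this first pivot from $[x,y]$ by $m(x,y)$.
\begin{itemize}
\item[(F2)] If $m=m(x,y)$, then $u\Rightarrow m$ for all $u\in[x,m]$, and $m\Rightarrow u$ for all $u\in[m,y]$.
\end{itemize}
Consistency, (F1) and (F2) are all preserved if we reverse both the ordering and the arcs.
We refer to this as \emph{symmetry}.

We start by bounding the error of the ordering on triples.

\begin{lemma}\label{lem:triples}
If $x\preceq y\preceq z$, then $\max\{D(x,y),D(y,z)\}\leq\alpha^3 D(x,z)$.
\end{lemma}

\begin{proof}
We may assume that $x\prec y\prec z$.
Let $r=D(x,z)$ and $a=m(x,z)$.
From $x\Rightarrow a\Rightarrow z$ we get $D(x,a)\leq \alpha r$ and $D(a,z)\leq\alpha r$.
This settles the case $a=y$, so by symmetry we may assume that $a\prec y$.
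Let $b=m(y,z)$.
By (F2),
\[
a\to y,\qquad a\to b,\qquad y\Rightarrow b\Rightarrow z.
\]
In particular, $a\to b\Rightarrow z$ gives $D(b,z)\leq\alpha D(a,z)\leq\alpha^2 r$.

Consider first $D(y,z)$.
If $y\to z$, then $a\to y\to z$ gives $D(y,z)\leq\alpha D(a,z)\leq \alpha^2 r$.
If $z\to y$, then $b\notin\{y,z\}$, so $y\to b\to z\to y$ is a directed triangle, and (F1) gives $D(y,z)\leq\alpha D(b,z)\leq\alpha^3 r$.

For $D(x,y)$ there are three cases; note that $x\neq b$.

\emph{Case 1: $y\to x$.}
Then $a\neq x$, and $x\to a\to y\to x$ is a directed triangle.
Hence $D(x,y)\leq\alpha D(x,a)\leq\alpha^2 r$.

\emph{Case 2: $x\to y$ and $x\to b$.}
From $x\to y\Rightarrow b$ and $x\to b\Rightarrow z$ we obtain $D(x,y)\leq\alpha D(x,b)\leq\alpha^2 r$.

\emph{Case 3: $x\to y$ and $b\to x$.}
Then $b\neq y$ and $a\neq x$, so both $x\to y\to b\to x$ and $x\to a\to b\to x$ are directed triangles.
Hence $D(x,y)\leq\alpha D(x,b)\leq\alpha^2 D(x,a)\leq\alpha^3 r$.
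\end{proof}

The property that we need compares a pair with any pair that encloses it.

\begin{definition}[Monotonicity]
An ordering $\prec$ is \emph{$\beta$-monotone} if $D(y,z)\leq\beta\, D(x,v)$ whenever $x\preceq y\prec z\preceq v$.
\end{definition}

\begin{lemma}\label{lem:monotone}
The ordering computed in Step 3 is $\alpha^5$-monotone.
If $D$ is a metric, then it is also $2\alpha^3$-monotone.
\end{lemma}

\begin{proof}
Let $x\preceq y\prec z\preceq v$, and $r=D(x,v)$.
If $D$ is a metric, then Lemma \ref{lem:triples} gives $D(y,z)\leq D(x,y)+D(x,z)\leq 2\alpha^3 r$.

For the general bound, let $a=m(x,v)$ and $c=m(y,z)$.
By symmetry we may assume that $a\preceq c$.
Let $b=m(z,v)$, so that $a\preceq c\preceq z\preceq b\preceq v$.
Each of the following four paths exists by (F2), and each bound follows from \eqref{eq:consistent} and the preceding line:
\begin{align*}
x\Rightarrow a\Rightarrow v &\quad\text{gives}\quad D(a,v)\leq\alpha r,\\
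a\Rightarrow b\Rightarrow v &\quad\text{gives}\quad D(a,b)\leq\alpha^2 r,\\
a\Rightarrow z\Rightarrow b &\quad\text{gives}\quad D(a,z)\leq \alpha^3 r \text{ and } D(z,b)\leq\alpha^3 r,\\
a\Rightarrow c\Rightarrow z &\quad\text{gives}\quad D(c,z)\leq\alpha^4 r.
\end{align*}
If $z\to y$, then $y\to c\to z\to y$ is a directed triangle, so $D(y,z)\leq\alpha D(c,z)\leq\alpha^5 r$.
If $y\to z$ and $b\to y$, then $y\to z\to b\to y$ is a directed triangle, so $D(y,z)\leq\alpha D(z,b)\leq\alpha^4 r$.
Since $y\neq b$, the remaining case is that $y\to z$ and $y\to b$.
Then the paths $y\to z\Rightarrow b$ and $y\to b\Rightarrow v$, together with Lemma \ref{lem:triples}, give
\[
D(y,z)\leq\alpha D(y,b)\leq\alpha^2 D(y,v)\leq\alpha^5 r. \qedhere
\]
\end{proof}

It remains to show that some mapping of small relaxation follows $\prec$.
The next lemma, proved in Section \ref{sec:straight}, makes no reference to $D$, and assumes no relation between the ordering and the mapping.

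\begin{lemma}[Straightening]\label{lem:straight}
Let $\prec$ be any linear ordering of $X$, and let $f:X\to\R$ be injective.
Then there is a mapping $g:X\to\R$ that follows $\prec$, such that for all $x\prec y$,
\[
\min_{a\preceq x,\; y\preceq b}|f(a)-f(b)| \;\leq\; g(y)-g(x) \;\leq\; \max_{x\preceq a\prec b\preceq y}|f(a)-f(b)|.
\]
\end{lemma}

As a consequence, every monotone ordering is a good one.

\begin{lemma}\label{lem:transfer}
If $\prec$ is $\beta$-monotone, then some mapping that follows $\prec$ has relaxation at most $\beta^2\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $f$ be an injective optimal mapping, and let $g$ be given by Lemma \ref{lem:straight}.
Consider pairs $p,q$ with $|p|_g\leq|q|_g$.
By the lemma, there are a pair $p'$ that encloses $p$, and a pair $q'$ that is enclosed by $q$, such that
\[
|p'|_f\leq|p|_g\leq|q|_g\leq|q'|_f.
\]
By \eqref{eq:rel}, we have $D(p')\leq\OPT\cdot D(q')$.
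Using monotonicity twice,
\[
D(p)\leq\beta\, D(p')\leq\beta\cdot\OPT\cdot D(q')\leq\beta^2\cdot\OPT\cdot D(q). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The output of Step 4 is optimal among the mappings that follow $\prec$.
By Lemmas \ref{lem:monotone} and \ref{lem:transfer}, its relaxation is at most $\alpha^{10}\cdot\OPT$, and for a metric it is also at most $4\alpha^6\cdot\OPT$.
The theorem follows since $\alpha\leq\OPT$.
\end{proof}

\section{Straightening a mapping}\label{sec:straight}

This section proves Lemma \ref{lem:straight}.
Fix $\prec$ and an injective $f:X\to\R$.
The words \emph{first} and \emph{last} refer to $\prec$.
For a non-empty $V\subseteq X$, let $\diam(V)=\max f(V)-\min f(V)$.
The \emph{gaps} of $V$ are the $|V|-1$ differences between consecutive values in $f(V)$.
For $x\prec y$ in $V$, let
\[
\sep_V(x,y)=\min\left\{|f(a)-f(b)| \,:\, a,b\in V,\ a\preceq x,\ y\preceq b\right\}.
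\]

We recursively assign a weight $w_V(v)$ to every $v\in V$ except the last one.
This weight will be the distance from $v$ to its successor in the new mapping.
If $|V|=1$, there is nothing to assign.
Otherwise, cut $f(V)$ at a largest gap, and let $\Gamma$ be the length of that gap.
This divides $V$ into two \emph{parts}, which we call $A$ and $B$, with the names chosen so that the last point of $V$ is in $B$.
Set
\[
w_V(v)=\begin{cases}
\Gamma & \text{if $v$ is the last point of $A$},\\
w_A(v) & \text{if $v$ is any other point of $A$},\\
w_B(v) & \text{if $v\in B$ and $v$ is not the last point of $B$}.
\end{cases}
\]
By induction, the weights are the gaps of $V$, listed in some order.
Therefore they are positive, each is at most $\Gamma$, and their sum is $\diam(V)$.

For $x\preceq y$ in $V$, let $w_V[x,y)$ be the total weight of $V\cap[x,y)$.
If $x$ and $y$ belong to the same part $S$, then the points of $S$ contribute exactly $w_S[x,y)$ to this total, because the last point of $S$ is not in $[x,y)$.
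We will also use that for any non-empty $A'\subseteq A$ and $B'\subseteq B$,
\begin{align}
\diam(A'\cup B')=\diam(A')+\diam(B')+\min_{a\in A',\,b\in B'}|f(a)-f(b)|, \label{eq:diam}
\end{align}
where the minimum is at least $\Gamma$.
This holds since $f(A')$ and $f(B')$ lie on opposite sides of the cut.

\begin{lemma}\label{lem:upper}
For all $x\preceq y$ in $V$, we have $w_V[x,y)\leq\diam(V\cap[x,y])$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial.
Let $I=V\cap[x,y]$.
Let $S$ be the part that contains $y$, and let $S'$ be the other part.
The induction hypothesis, applied to $S$ between the first point of $S\cap I$ and $y$, shows that the points of $S$ contribute at most $\diam(S\cap I)$ to $w_V[x,y)$.
If $S'\cap I$ is empty, we are done.

Otherwise, let $z$ be the last point of $S'\cap I$.
The induction hypothesis, applied to $S'$ between the first point of $S'\cap I$ and $z$, shows that the points of $S'$ other than $z$ contribute at most $\diam(S'\cap I)$.
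The point $z$ contributes at most $\Gamma$.
By \eqref{eq:diam},
\[
w_V[x,y)\leq\diam(S\cap I)+\diam(S'\cap I)+\Gamma\leq\diam(I). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For all $x\prec y$ in $V$, we have $w_V[x,y)\geq\sep_V(x,y)$.
\end{lemma}

\begin{proof}
We again use induction on $|V|$.
Let $S$ be the part that contains $x$.

\emph{Case 1: Some point of $S$ is equal to $y$ or comes after it.}
Let $y'$ be the first such point.
Then $S\cap[x,y)=S\cap[x,y')$, and therefore
\[
w_V[x,y)\geq w_S[x,y')\geq\sep_S(x,y')\geq\sep_V(x,y).
\]

If Case 1 does not apply, then $S$ does not contain the last point of $V$.
So $S=A$ and $y\in B$.
Moreover, the last point of $A$, which has weight $\Gamma$, lies in $[x,y)$.
We distinguish two further cases.

\emph{Case 2: Some point of $B$ comes before $x$.}
Let $x'$ be the last such point.
The set $B\cap[x',y)$ consists of $x'$ and the points of $B\cap[x,y)$.
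The weight of $x'$ is at most $\Gamma$, which is the weight of the last point of $A$.
Hence
\[
w_V[x,y)\geq w_B[x',y)\geq\sep_B(x',y)\geq\sep_V(x,y).
\]

\emph{Case 3: No point of $B$ comes before $x$.}
Then $A'=\{v\in V: v\preceq x\}$ is contained in $A$, and $B'=\{v\in V: y\preceq v\}$ is contained in $B$.
By Lemma \ref{lem:upper}, the weights of the points before $x$ sum to at most $\diam(A')$, and the weights of the points from $y$ onward sum to at most $\diam(B')$.
Since all the weights sum to $\diam(V)$, we get from \eqref{eq:diam} that
\[
w_V[x,y)\geq\diam(V)-\diam(A')-\diam(B')\geq\min_{a\in A',\,b\in B'}|f(a)-f(b)|=\sep_V(x,y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:straight}]
Let $g(y)=\sum_{v\prec y}w_X(v)$.
The weights are positive, so $g$ follows $\prec$.
For $x\prec y$ we have $g(y)-g(x)=w_X[x,y)$, and the two required bounds are Lemmas \ref{lem:lower} and \ref{lem:upper} with $V=X$.
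\end{proof}

\section{Hardness of approximation}\label{sec:hard}

We reduce from the following NP-complete problem \cite{lovasz}.
The input is a hypergraph with vertex set $U$ and edges $e_1,\ldots,e_m$, each having three vertices.
The question is whether it is \emph{$2$-colorable}, that is, whether $U$ can be colored with two colors so that no edge is monochromatic.

\subsection{The construction}

Let $k\geq 7$ be an integer, and set
\[
K=k^2,\qquad R=2K,\qquad L=10k,
\]
so that $Lk=5R$.

\paragraph{Lists.}
For each $c\in\{1,\ldots,m\}$ and $u\in U$ we define a list $S_c(u)$ of residues modulo $3$.
The three vertices of $e_c$ receive the lists $\{0,1\}$, $\{1,2\}$ and $\{0,2\}$, and every other vertex receives $\{0,1,2\}$.
Thus, for any $U'\subseteq U$, there is a residue common to all the lists $S_c(u)$ with $u\in U'$ if and only if $e_c\not\subseteq U'$.

\paragraph{Routes.}
For $1\leq c\leq m$ and $0\leq i<L$, the \emph{spike} $(c,i)$ is the vertical segment in the plane that rises from its \emph{foot} $(5R(c-1)+ik,\,0)$ to the height
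\[
h_i=(L-i)R.
\]
Consecutive feet are at distance $k$.
Every height is at least $R$, and distinct heights differ by at least $R$.
The \emph{route} of $u\in U$ is a walk with unit steps along the horizontal axis from $(0,0)$ to $(5Rm,0)$, with the following detours.
On reaching the foot of a spike $(c,i)$ such that $i=0$ or $(i\bmod 3)\in S_c(u)$, it \emph{climbs} the spike: it walks up to the top and back down, again with unit steps.

\paragraph{The metric.}
Let $T$ be a tree that consists of a root $o$ and, for every $u\in U$, a path that starts at $o$ and has as many edges as the route of $u$ has steps.
We call this path the \emph{leg} of $u$.
Let $X$ be the vertex set of $T$.
Define $\varphi=(\varphi_1,\varphi_2):X\to\mathbb{Z}^2$ by sending the consecutive vertices of each leg to the consecutive points of its route.
Note that $\varphi_1$ is non-decreasing along each leg.
With $d_T$ denoting the distance in $T$, let
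\[
D(x,y)=\min\Big\{K,\ \max\big\{\|\varphi(x)-\varphi(y)\|_\infty,\ \min\{k,d_T(x,y)\}\big\}\Big\}.
\]
Truncation and pointwise maximum both preserve the triangle inequality, so $D$ is a metric.
All its distances are integers between $1$ and $K$, and the endpoints of every edge of $T$ are at distance $1$.
A route has at most $m(5R+2L^2R)$ steps, so
\begin{align}
n=|X|=O(|U|\,m\,k^4). \label{eq:size}
\end{align}

\subsection{Analysis of the reduction}

Given a $2$-coloring, we lay the legs of each color along one half-line.
A spike that is not climbed by all of them can be folded onto a taller spike just before it.

\begin{lemma}\label{lem:yes}
If the hypergraph is $2$-colorable, then $\OPT\leq 6k$.
\end{lemma}

\begin{proof}
Fix a coloring with colors $+$ and $-$ in which no edge is monochromatic.
For each color $s$ and each $c$, choose a residue $j(s,c)$ that belongs to $S_c(u)$ for every $u$ of color $s$.
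Call the spike $(c,i)$ \emph{$s$-active} if $i=0$ or $i\equiv j(s,c) \pmod 3$.
Every route of color $s$ climbs every $s$-active spike.
The feet of consecutive $s$-active spikes are at most $3k$ apart, and the last such foot is within $3k$ of $(5Rm,0)$.

On the half-line of sign $s$, place consecutive closed intervals, starting at $0$ and moving outward, one for each $s$-active spike in left-to-right order.
The interval of the spike $(c,i)$ has length $2h_i$.
Any two adjacent intervals, including the two that meet at $0$, belong to spikes whose feet are at most $3k$ apart.
For $t\in\R$, let $H(t)$ be the distance from $t$ to the nearest endpoint of an interval.

We set $f(o)=0$, and define $f$ on a leg of color $s$ by moving along its route.
\begin{itemize}
\item During a horizontal step, $f$ does not change.
\item While the route climbs an $s$-active spike, $f$ crosses the interval of this spike in the outward direction, with unit steps.
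\item When the route reaches any other spike $(c,i)$ that it climbs, $f$ is at the outer endpoint of the interval of an active spike $(c,i')$ with $i'<i$.
During the climb, $f$ takes $h_i$ unit steps back into this interval, and then returns.
Since $h_i<h_{i'}$, it does not pass the midpoint.
\end{itemize}
This mapping has three properties.
First, $|f(x)-f(y)|\leq d_T(x,y)$ for all $x,y$.
Second, $\varphi_2(x)=H(f(x))$ for all $x$.
Third, every $f(x)$ lies in an interval whose spike has its foot at an abscissa in $[\varphi_1(x)-3k,\,\varphi_1(x)]$; we call it the interval of $x$.

Suppose that $|f(x)-f(y)|\leq k$.
All intervals are longer than $k$, so the intervals of $x$ and $y$ are equal or adjacent.
It follows that $|\varphi_1(x)-\varphi_1(y)|\leq 6k$.
Since $H$ is $1$-Lipschitz, we also have $|\varphi_2(x)-\varphi_2(y)|\leq k$.
Thus
\begin{align}
|p|_f\leq k \quad\Longrightarrow\quad D(p)\leq 6k. \label{eq:close}
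\end{align}

Now let $p,q$ be pairs with $|p|_f\leq|q|_f$.
If $D(q)\geq k$, then $D(p)\leq K\leq k\,D(q)$.
If $D(q)<k$, then $d_T(q)<k$, and so $|p|_f\leq|q|_f<k$.
In this case \eqref{eq:close} gives $D(p)\leq 6k\leq 6k\,D(q)$.
By \eqref{eq:rel}, we conclude that $\rel(f)\leq 6k$.
\end{proof}

For the converse, we show that legs which cross the same segment of the line must agree on the tallest spike that they climb there.

\begin{lemma}\label{lem:no}
If $\OPT<K$, then the hypergraph is $2$-colorable.
\end{lemma}

\begin{proof}
Let $\rel(f)<K$.
We view $T$ as a continuous tree, and extend $f$ and $\varphi$ affinely over each edge.
We claim that for any two points $x,y$ of this continuous tree,
\begin{align}
f(x)=f(y) \quad\Longrightarrow\quad \|\varphi(x)-\varphi(y)\|_\infty<R. \label{eq:fiber}
\end{align}
Indeed, let $q$ be an edge of $T$ that maximizes $|q|_f$.
An edge that contains $x$ has an endpoint $x'$ with $|f(x')-f(x)|\leq|q|_f/2$, and we choose $y'$ for $y$ in the same way.
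Then $|f(x')-f(y')|\leq|q|_f$.
Since $D(q)=1$, \eqref{eq:rel} gives $D(x',y')<K$, and hence $\|\varphi(x')-\varphi(y')\|_\infty<K$.
So $\|\varphi(x)-\varphi(y)\|_\infty<K+2\leq R$, as claimed.

For each $u\in U$, the portion of its leg on which $\varphi_1\geq R$ is connected, and by \eqref{eq:fiber} its image avoids $f(o)$.
We color $u$ according to the side of $f(o)$ on which this image lies.
Suppose, toward a contradiction, that some edge $e_c$ is monochromatic.
After negating $f$ if necessary, the three images in question lie to the right of $f(o)$.

Let $\xi=5R(c-1)$, and fix $u\in e_c$.
Let $x_1$ and $x_2$ be points on the leg of $u$ with
\[
\varphi(x_1)=(\xi+R,\,0),\qquad \varphi(x_2)=(\xi+4R,\,0).
\]
By \eqref{eq:fiber}, we have $f(x_1)\neq f(x_2)$.
Let $J$ be the closed interval between these two values; it lies to the right of $f(o)$.
Each value in $J$ is attained on the leg of $u$ between $x_1$ and $x_2$.
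So by \eqref{eq:fiber}, every point $z$ of the tree satisfies
\begin{align}
f(z)\in J \quad\Longrightarrow\quad \xi<\varphi_1(z)<\xi+5R. \label{eq:window}
\end{align}

Let $v\in e_c$, and let $z_v$ be the leaf at the end of its leg.
We have $\varphi_1(z_v)=5Rm\geq\xi+5R$.
Each value in $[f(o),\max J]$ is attained on the leg of $u$ between $o$ and $x_2$, where $\varphi_1\leq\xi+4R$.
By \eqref{eq:fiber}, $f(z_v)$ is none of these values.
Since $f(z_v)>f(o)$, it follows that $f(z_v)>\max J$.
The image of the leg of $v$ therefore crosses $J$.
Let $Q_v$ be the subpath of this leg that ends at the first point mapped to $\max J$, and starts at the last earlier point mapped to $\min J$.
Then $f(Q_v)=J$.

By \eqref{eq:fiber}, one endpoint of $Q_v$ is mapped by $\varphi$ to within distance less than $R$ of $\varphi(x_1)$, and the other to within distance less than $R$ of $\varphi(x_2)$.
So both endpoints have $\varphi_2<R$, and $Q_v$ contains the entire portion of the leg on which $\xi+2R\leq\varphi_1\leq\xi+3R$.
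This range contains the feet of three consecutive spikes $(c,i)$, and the route of $v$ climbs at least one of them.
Hence the maximum of $\varphi_2$ on $Q_v$ is at least $R$.
This maximum is not attained at an endpoint, so it is attained at the top of a spike that the route of $v$ climbs.
By \eqref{eq:window}, that spike is $(c,i_v)$ for some $i_v\geq 1$, and consequently
\[
(i_v\bmod 3)\in S_c(v).
\]

Finally, let $v,v'\in e_c$.
A point of $Q_v$ at height $h_{i_v}$ has the same image as some point of $Q_{v'}$, because $f(Q_v)=f(Q_{v'})$.
By \eqref{eq:fiber}, we get $h_{i_v}<h_{i_{v'}}+R$, and likewise $h_{i_{v'}}<h_{i_v}+R$.
Distinct heights differ by at least $R$, so $i_v=i_{v'}$.
The lists of the three vertices of $e_c$ thus have a common residue, contrary to their definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
The metric can be constructed in time polynomial in $|U|$, $m$ and $k$.
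Lemmas \ref{lem:yes} and \ref{lem:no} therefore prove the first assertion.
For the other two we may assume that $\eps<1/4$.
The relaxation of a given mapping can be computed from \eqref{eq:rel}, so it suffices to choose $k$ such that, on $2$-colorable hypergraphs, the assumed algorithm achieves relaxation less than $k^2$.

For an algorithm that achieves $C\cdot\OPT^{2-\eps}$, take a constant $k\geq 7$ with $C(6k)^{2-\eps}<k^2$.
For an algorithm that achieves $n^{1/4-\eps}\cdot\OPT$, take $k=(|U|m)^t$, where $t$ is a constant integer with $(4+1/t)(1/4-\eps)<1$.
By \eqref{eq:size}, we have $n=O(k^{4+1/t})$, and so $6k\cdot n^{1/4-\eps}<k^2$ for all sufficiently large hypergraphs.
\end{proof}

\section{Non-metric scaling and the approximation ratio}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:scaling}]
For a mapping $f$, let
\[
\eta(f)=\tfrac12\max\{d(p)-d(q) \,:\, |p|_f\leq|q|_f\}.
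\]
If a non-decreasing $\psi$ has error $\eta$, and $|p|_f\leq|q|_f$, then
$d(p)-\eta\leq\psi(|p|_f)\leq\psi(|q|_f)\leq d(q)+\eta$.
Thus $\eta\geq\eta(f)$.
Conversely, the function
\[
\psi(s)=\max\{d(q):|q|_f\leq s\}-\eta(f),
\]
extended by a constant below the smallest length, is non-decreasing and has error at most $\eta(f)$.
So the least possible error for $f$ is $\eta(f)$.

For the dissimilarity $D=2^{d}$, we have $\eta(f)=\frac12\log_2\rel(f)$.
The algorithm of Section \ref{sec:alg} accesses $D$ only by comparing ratios $D(p)/D(q)$ with each other, and these comparisons can be made on the differences $d(p)-d(q)$.
Its analysis does not use the rationality of $D$.
The bound $\OPT^{11}$ of Theorem \ref{thm:main} then gives an $11$-approximation.

For the lower bound, take the metric $D$ of Section \ref{sec:hard} with $k=7$, so that $6k<K$.
Let $d(p)=0$ if $D(p)=1$, let $d(p)=2$ if $D(p)=K$, and let $d(p)=1$ otherwise.
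All distances lie between $1$ and $K$, so $\eta(f)=1$ when $\rel(f)=K$, and $\eta(f)\leq 1/2$ when $\rel(f)<K$.
By Lemmas \ref{lem:yes} and \ref{lem:no}, the optimal error is at most $1/2$ if the hypergraph is $2$-colorable, and is $1$ otherwise.
\end{proof}

Our last result combines Theorem \ref{thm:main} with the standard single-linkage ordering.

\begin{corollary}\label{cor:ratio}
For metrics, the minimum relaxation can be approximated in polynomial time within a factor of $4n^{6/7}$.
\end{corollary}

\begin{proof}
Let $\mu(x,y)$ be the least $t$ such that $x$ and $y$ are connected in the graph of all pairs $p$ with $D(p)\leq t$.
By the triangle inequality, $\mu\leq D\leq(n-1)\mu$.
The connected components of these graphs, taken over all $t$, form a laminar family, so we can order $X$ in such a way that each of them is an interval.
In this ordering, $\mu(x,y)$ is the maximum of $\mu$ over the consecutive pairs between $x$ and $y$.

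Define a mapping $f$ with this ordering by giving a consecutive pair the length $n^r$ if it has the $r$-th smallest of the distinct values of $\mu$.
Then $\mu(p)>\mu(q)$ implies $|p|_f>|q|_f$.
Since $D(p)>(n-1)D(q)$ implies $\mu(p)>\mu(q)$, we have $\rel(f)\leq n-1$.

We return the better of $f$ and the mapping of Theorem \ref{thm:main}.
The ratio achieved is at most $\min\{n/\OPT,\ 4\cdot\OPT^6\}$, which is at most $4n^{6/7}$.
\end{proof}

\end{document}
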